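\documentclass{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{{\bm\gamma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\sL}{\sqrt{L}}

\begin{document}

\title[Product Hardy spaces associated with operators]
{A short proof of the maximal characterization of product Hardy spaces associated with operators}
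\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B30; Secondary 42B25, 42B15, 58J35}
\keywords{Product spaces, Hardy spaces, maximal operators, heat kernel, functional calculus}

\begin{abstract}
Georgiadis, Kyriazis and Petrushev showed that the radial, nontangential, Peetre type and grand maximal operators define the same Hardy spaces $H^p$ on a product of two doubling spaces carrying self-adjoint operators with Gaussian heat kernel bounds. We give a short proof of this theorem, and of the two-parameter kernel localization theorem on which it rests. Localization follows from one formula for the kernel and one band-limited approximation. The comparison of the maximal operators follows from one sub-mean value inequality. Both theorems are obtained for wider ranges of the parameters.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a short, self-contained proof of the maximal characterization of two-parameter Hardy spaces due to A.~G.~Georgiadis, G.~Kyriazis and P.~Petrushev \cite[Theorem~7.5]{GKP}. The setting is a product $X_1\times X_2$ of doubling spaces of dimensions $d_1,d_2$, equipped with non-negative self-adjoint operators $L_1,L_2$. Much of the difficulty lies in the localization of the kernels of the operators $F(t_1\sqrt{L_1},t_2\sqrt{L_2})$ \cite[Theorem~4.21]{GKP}, so we prove that theorem as well. No result of \cite{GKP} is used. Our only inputs, beyond textbook analysis, are the joint spectral theorem, finite speed of propagation and the Hardy--Littlewood maximal theorem.

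On $\R^n$ the maximal characterization of $H^p$ is due to C.~Fefferman and E.~Stein \cite{FS}, and A.~Uchiyama \cite{U} obtained a version on spaces of homogeneous type. For a single operator, the smooth functional calculus and the distributions were developed in \cite{CKP,KP}, and the maximal characterization was given in \cite{DKKP}; see also \cite{SY}. A product space $H^1$ of a different kind, built from splines, was recently characterized by maximal functions in \cite{LLWW}.

The only earlier proof of the two-parameter theorem that we know of is that of \cite{GKP}, which follows the scheme of \cite{KP,DKKP}. It reaches localization through four successive classes of symbols and three dyadic decompositions, and uses heat kernels at complex times. It then proves a convergence theorem for distributions, constructs a reproducing formula with vanishing moments, and estimates in turn the Peetre type operator, a truncated version of it, and the grand maximal operator. We simplify this as follows.

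\begin{itemize}
\item A single formula bounds the kernel of $F(\sL)$ by a weighted supremum of $F$. One band-limited approximation then gives its decay, with no decomposition of $F$.
\item To compare two symbols we expand one of them, rather than the distribution. The expansion converges in $\cS(\R^2)$, so neither vanishing moments nor a convergence theorem for distributions is needed.
\item All comparisons of maximal operators come from one inequality at a fixed scale, which may be taken to be $(1,1)$. No maximal operator is truncated.
\end{itemize}

The argument also gives more. For $0<p\le1$ and $d=d_1+d_2$, the conditions $N>6d/p+3d/2+3$ and $\gamma_i>2d_i/p$ of \cite{GKP} become $N>d/p$ and $\gamma_i>d_i/p$, and the assumption $\mu_i(X_i)=\infty$ is dropped.

The individual devices are known, and our contribution is the way they are combined. Kernel estimates by finite speed of propagation go back to J.~Cheeger, M.~Gromov and M.~Taylor \cite{CGT}, and band-limited approximation is used for this purpose in \cite{KP,GKP}. For factorization through powers of the resolvent see \cite{BCS,CSY}. Division by a symbol near the origin comes from \cite{FS} and \cite[Chapter~III]{Stein}. The absorption argument in Proposition~\ref{prop:mean}, including its use first with a large exponent and then with the desired one, adapts the method of J.-O.~Str\"omberg and A.~Torchinsky \cite{ST} and V.~Rychkov \cite{R}; see also \cite{Ull}.

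Section~\ref{sec:setting} describes the setting. Localization is proved in Section~\ref{sec:calculus} and applied to distributions in Section~\ref{sec:distr}. The main result, Theorem~\ref{thm:Hp}, is stated and proved in Section~\ref{sec:Hardy}.

\emph{Notation}: We write $\zero=(0,0)$, $\one=(1,1)$, $a\wedge b=\min\{a,b\}$ and $a\vee b=\max\{a,b\}$. Inequalities between vectors are meant coordinatewise. For $\lambda,\xi\in\R^2$ the symbol $|\cdot|$ is the Euclidean norm; for multi-indices and vectors of exponents it is the sum of the entries. A function on $\R^2$ is called \emph{even} if it is even in each variable. Constants $c$ may change from line to line, and $a\sim b$ means $c^{-1}b\le a\le cb$.

\section{Setting and geometry of the product space}\label{sec:setting}

\subsection{The setting}
Our assumptions are those of \cite{GKP}. For $i=1,2$, let $(X_i,\rho_i)$ be a locally compact metric space with a Radon measure $\mu_i$. The volumes $V_i(x,s)$ of the open balls $B_i(x,s)$ are positive and finite, and
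\begin{equation}\label{doubling}
V_i(x,\tau s)\le c\tau^{d_i}V_i(x,s),\qquad x\in X_i,\ s>0,\ \tau\ge1,
\end{equation}
where $d_i>0$. In particular $X_i$ is separable.

Let $L_i$ be a non-negative self-adjoint operator on $L^2(X_i)$ such that $e^{-uL_i}$, $u>0$, has a real symmetric kernel $p_{i,u}$ with the following properties, for some $\alpha_i>0$:
\begin{gather}
|p_{i,u}(x,y)|\le g_{i,u}(x,y):=\frac{c_1\exp(-\rho_i(x,y)^2/(c_2u))}{[V_i(x,\sqrt u)V_i(y,\sqrt u)]^{1/2}},\label{gauss}\\
|p_{i,u}(x,y)-p_{i,u}(x,y')|\le\Big(\frac{\rho_i(y,y')}{\sqrt u}\Big)^{\alpha_i}g_{i,u}(x,y)\quad\text{if }\rho_i(y,y')\le\sqrt u,\label{holder}\\
\int_{X_i}p_{i,u}(x,y)\,d\mu_i(y)=1.\label{markov}
\end{gather}

Put $X=X_1\times X_2$, $\mu=\mu_1\times\mu_2$, $\rho=\rho_1\vee\rho_2$, $\bd=(d_1,d_2)$, $d=d_1+d_2$ and $\alpha=\alpha_1\vee\alpha_2$. For $x,y\in X$ and $\bt,\bg>\zero$ let
\begin{gather*}
V(x,\bt)=V_1(x_1,t_1)V_2(x_2,t_2),\qquad W_\bt(x,y)=1+\max_{i=1,2}\frac{\rho_i(x_i,y_i)}{t_i},\\
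D_{\bt,\bg}(x,y)=\prod_{i=1,2}\Big(1+\frac{\rho_i(x_i,y_i)}{t_i}\Big)^{-\gamma_i}.
\end{gather*}
When $\bt=\one$ we write $V(x)$ and $W(x,y)$. The triangle inequality and \eqref{doubling} give
\begin{gather}
W_\bt(x,z)\le W_\bt(x,y)W_\bt(y,z),\qquad D_{\bt,\bg}(x,y)D_{\bt,\bg}(y,z)\le D_{\bt,\bg}(x,z),\label{triangle}\\
V(y,\bt)\le cW_\bt(x,y)^dV(x,\bt),\qquad V(x,\bt)\le c\tau^dV(x,\bt/\tau)\quad(\tau\ge1).\label{volume}
\end{gather}
Note also that $W_\bt^{-|\bg|}\le D_{\bt,\bg}$.

\subsection{Three standard facts}\mbox{}

\emph{Joint functional calculus} (see \cite{Sch} and \cite[\S VIII.10]{RS}). The operators $L_1\otimes I$ and $I\otimes L_2$ commute strongly. Their joint spectral measure defines
\[
F(\bt\sL):=F(t_1\sqrt{L_1},t_2\sqrt{L_2})
\]
on $L^2(X)$ for every Borel function $F$. For bounded functions the map $F\mapsto F(\sL)$ is linear and multiplicative, $\|F(\sL)\|\le\sup|F|$, and $F_1(\lambda_1)F_2(\lambda_2)$ is sent to $F_1(\sqrt{L_1})\otimes F_2(\sqrt{L_2})$. Real functions give self-adjoint operators that preserve real-valuedness. For $\nu\in\N_0^2$ the function $\lambda_1^{2\nu_1}\lambda_2^{2\nu_2}$ gives the closure $L^\nu$ of $L_1^{\nu_1}\otimes L_2^{\nu_2}$.

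\emph{Finite speed of propagation} (see \cite{CS} and \cite[\S2]{KP}). By \eqref{doubling} and \eqref{gauss} there is $\tilde c>0$, depending only on the constants there, such that
\begin{equation}\label{speed}
\langle\cos(s\sqrt{L_i})g,g'\rangle=0
\end{equation}
whenever $g,g'\in L^2(X_i)$ are supported in open sets at distance greater than $\tilde c|s|$.

\emph{The maximal inequality.} Let
\[
\cM_\theta g(x)=\sup_{Q\ni x}\Big(\frac1{\mu(Q)}\int_Q|g|^\theta\,d\mu\Big)^{1/\theta},
\]
where $Q$ runs over all products of two balls. The Hardy--Littlewood theorem on doubling spaces \cite{CW}, applied in each variable, gives
\begin{equation}\label{HL}
\|\cM_\theta g\|_p\le c\|g\|_p,\qquad 0<\theta<p\le\infty.
\end{equation}

\subsection{Rescaling and an integral estimate}\label{sub:scale}
Replacing $(\rho_i,L_i)$ by $(\rho_i/t_i,\,t_i^2L_i)$ preserves \eqref{doubling}--\eqref{markov} with the same constants. It turns $V(x,\bt)$, $W_\bt$ and $F(\bt\sL)$ into $V(x)$, $W$ and $F(\sL)$. Hence an estimate at scale $\one$, whose constant depends on the setting only through the constants in \eqref{doubling}--\eqref{markov}, holds uniformly at all scales $\bt$.

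\begin{lemma}\label{lem:int}
If $\bg>\bd$ and $g\ge0$ is measurable, then
\[
\int_X\frac{D_{\bt,\bg}(x,z)\,g(z)}{V(x,\bt)\wedge V(z,\bt)}\,d\mu(z)\le c\,\cM_1g(x),\qquad x\in X,\ \bt>\zero.
\]
The same holds with $W_\bt^{-\sigma}$ in place of $D_{\bt,\bg}$ if $\sigma>d$.
\end{lemma}

\begin{proof}
Let $\bt=\one$. For $j\in\N_0^2$, the set of $z$ with $2^{j_i}\le1+\rho_i(x_i,z_i)<2^{j_i+1}$, $i=1,2$, lies in $Q_j=B_1(x_1,2^{j_1+1})\times B_2(x_2,2^{j_2+1})$. By \eqref{doubling}, $\mu(Q_j)\le c2^{j\cdot\bd}V(v)$ for every $v\in Q_j$, in particular for $v=x$ and $v=z$. So this set contributes at most $c2^{-j\cdot(\bg-\bd)}\cM_1g(x)$, and we sum over $j$. For the last claim take $\bg=(\sigma/d)\bd$.
\end{proof}

\section{Two-parameter functional calculus}\label{sec:calculus}

For $k\in\N_0$ and $r>0$ put
\[
\|F\|_{k,r}=\max_{|\beta|\le k}\,\sup_{\lambda\in\R^2}(1+|\lambda|)^r|\partial^\beta F(\lambda)|.
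\]

\begin{theorem}\label{thm:local}
Let $k\in\N$ and $r>d$. Let $F\in C^k(\R^2)\cap L^1(\R^2)$ be real and even, with $\|F\|_{k,r}<\infty$. Then for every $\bt>\zero$ the operator $F(\bt\sL)$ has a continuous, real, symmetric kernel $K$, and
\begin{equation}\label{size}
|K(x,y)|\le\frac{c\|F\|_{k,r}}{[V(x,\bt)V(y,\bt)]^{1/2}\,W_\bt(x,y)^k}.
\end{equation}
If $r>d+2\alpha$ and $\rho_i(y_i,y_i')\le t_i$ for $i=1,2$, then
\begin{equation}\label{lip}
|K(x,y)-K(x,y')|\le\frac{c\|F\|_{k,r}\sum_{i}(\rho_i(y_i,y_i')/t_i)^{\alpha_i}}{[V(x,\bt)V(y,\bt)]^{1/2}\,W_\bt(x,y)^k}.
\end{equation}
If $k>d$, then $\int_XK(x,y)\,d\mu(y)=F(\zero)$ for all $x\in X$. The constant $c$ does not depend on $F$ or $\bt$.
\end{theorem}

We begin with estimates that require no smoothness of $F$.

\begin{lemma}\label{lem:rough}
Let $r>d$ and let $F$ be a real Borel function with $\|F\|_{0,r}<\infty$.

$(a)$ $F(\sL)$ has a unique continuous kernel $K_F$. It is real and symmetric, $K_F(x,\cdot)\in L^2(X)$, and \eqref{size} holds with $k=0$, $\bt=\one$. So does \eqref{lip} if $r>d+2\alpha$.

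$(b)$ Let $G$ be a real Borel function. If $\|FG\|_{0,r}<\infty$, then
\begin{equation}\label{comp1}
K_{FG}(x,\cdot)=G(\sL)K_F(x,\cdot),\qquad x\in X.
\end{equation}
If $\|G\|_{0,r}<\infty$, then
\begin{equation}\label{comp2}
K_{FG}(x,z)=\int_XK_F(x,y)K_G(y,z)\,d\mu(y),\qquad x,z\in X.
\end{equation}
\end{lemma}

\begin{proof}
Let $E_u(\lambda)=e^{-u|\lambda|^2}$. The kernel of $E_u(\sL)$ is
\[
p_u(x,y)=p_{1,u}(x_1,y_1)\,p_{2,u}(x_2,y_2).
\]
By \eqref{gauss}, Lemma~\ref{lem:int} with $g=1$, and \eqref{volume},
\[
\|p_u(x,\cdot)\|_2\le cV(x,\sqrt u\,\one)^{-1/2}\le c(1+u^{-d/4})V(x)^{-1/2}.
\]
If $\rho(x,x')\le1$, then also
\[
\|p_u(x,\cdot)-p_u(x',\cdot)\|_2\le c(1+u^{-d/4})V(x)^{-1/2}\sum_{i=1,2}\Big(\frac{\rho_i(x_i,x_i')}{\sqrt u}\Big)^{\alpha_i}.
\]
To see this, change one coordinate at a time. If $\rho_i(x_i,x_i')\le\sqrt u$, use \eqref{holder} in the computation just made. Otherwise use the triangle inequality and $V(x')\sim V(x)$.

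Now set
\[
B(\lambda)=(1+|\lambda|^2)^{-r/4}=\frac1{\Gamma(r/4)}\int_0^\infty u^{r/4-1}e^{-u}E_u(\lambda)\,du
\]
and
\[
b_x=\frac1{\Gamma(r/4)}\int_0^\infty u^{r/4-1}e^{-u}p_u(x,\cdot)\,du.
\]
The last integrand is continuous in $L^2(X)$ by the semigroup property, and the integral converges because $r>d$. For $g\in L^2(X)$ we have $B(\sL)g(x)=\langle g,b_x\rangle$ almost everywhere. The two bounds above show that
\begin{equation}\label{bx}
\|b_x\|_2\le cV(x)^{-1/2},\qquad
\|b_x-b_{x'}\|_2\le cV(x)^{-1/2}\sum_{i=1,2}\rho_i(x_i,x_i')^{\alpha_i},
\end{equation}
the second for $r>d+2\alpha$ and $\rho(x,x')\le1$. For every $r>d$ the map $x\mapsto b_x$ is continuous, by dominated convergence.

Since $|F/B^2|\le c\|F\|_{0,r}$, we may define
\begin{equation}\label{formula}
K_F(x,y)=\big\langle(F/B^2)(\sL)\,b_x,\,b_y\big\rangle.
\end{equation}
This function is continuous, real and symmetric, and the estimates in $(a)$ follow from \eqref{bx} and the Cauchy--Schwarz inequality. Moreover $K_F(x,\cdot)=(F/B)(\sL)b_x$. Hence for $g\in L^2(X)$ and almost every $x$,
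\[
F(\sL)g(x)=\langle(F/B)(\sL)g,b_x\rangle=\langle g,K_F(x,\cdot)\rangle.
\]
So $K_F$ is the kernel of $F(\sL)$. It is unique because balls have positive measure. Finally, \eqref{comp1} and \eqref{comp2} follow from $K_F(x,\cdot)=(F/B)(\sL)b_x$ and the multiplicativity of the calculus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By \S\ref{sub:scale} we may take $\bt=\one$, so that $K=K_F$. Let $R=\rho(x,y)$. If $R\le2\tilde c+2$, both estimates follow from Lemma~\ref{lem:rough}. Suppose $R>2\tilde c+2$ and put $h=2\tilde c/R<1$.

Fix a real even $\Phi\in\cS(\R^2)$ such that $\widehat\Phi$ is supported in $[-1,1]^2$ and equals $1$ near $\zero$. Then $\int\Phi=1$ and all higher moments of $\Phi$ vanish. Let
\[
F_h(\lambda)=\int_{\R^2}F(\lambda-h\xi)\Phi(\xi)\,d\xi.
\]
Expand $F(\lambda-h\xi)$ about $\lambda$ by Taylor's formula with remainder of order $k$. Since $1+|\lambda|\le(1+|\lambda-s\xi|)(1+|\xi|)$ for $0\le s\le1$, we get
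\begin{equation}\label{jackson}
\|F-F_h\|_{0,r}\le ch^k\|F\|_{k,r}\int_{\R^2}(1+|\xi|)^{k+r}|\Phi(\xi)|\,d\xi\le cR^{-k}\|F\|_{k,r}.
\end{equation}

The function $\widehat{F_h}$ is continuous, even and supported in $[-1/h,1/h]^2$. By Fourier inversion,
\[
F_h(\sL)=\frac1{(2\pi)^2}\int_{[-1/h,1/h]^2}\widehat{F_h}(\xi)\,\cos(\xi_1\sqrt{L_1})\otimes\cos(\xi_2\sqrt{L_2})\,d\xi
\]
in the weak sense. Test this identity on indicator functions of small products of balls about two points $v,w\in X$. By \eqref{speed} and the continuity of the kernel, $K_{F_h}(v,w)=0$ whenever $\rho(v,w)>\tilde c/h=R/2$. Consequently
\[
K_F(x,y')=K_{F-F_h}(x,y')\qquad\text{whenever }\rho(y,y')\le1.
\]
Lemma~\ref{lem:rough}, applied to $F-F_h$, and \eqref{jackson} now give \eqref{size} and \eqref{lip}.

Let $k>d$. By \eqref{size} and Lemma~\ref{lem:int}, $\|K(x,\cdot)\|_1\le c\|F\|_{k,r}$ at every scale. Put
\[
H_u(\lambda)=\big(F(\lambda/\sqrt u)-F(\zero)\big)e^{-|\lambda|^2}.
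\]
Then $\|H_u\|_{k,r}\to0$ as $u\to\infty$, and the kernel of $H_u(\sqrt u\,\one\sL)$ is $K_{FE_u}-F(\zero)p_u$. By \eqref{comp2}, Fubini's theorem and \eqref{markov},
\[
\Big|\int_XK_F(x,y)\,d\mu(y)-F(\zero)\Big|
=\Big|\int_X\big(K_{FE_u}-F(\zero)p_u\big)(x,z)\,d\mu(z)\Big|\le c\|H_u\|_{k,r}.
\]
Letting $u\to\infty$ completes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{thm:local} contains \cite[Theorem~4.21]{GKP}. There $k=k_1+k_2\ge4\vee(3d/2)$ and $r>d+k$, so $F$ is integrable, and the decay factor is $D_{\bt,(k_1,k_2)}\ge W_\bt^{-k}$. The condition $r>d+2\alpha$ also holds, because one may always assume $\alpha_i\le2$.

Indeed, suppose $\alpha_i>2$ and let $g=p_{i,u}(x,\cdot)$. This function is integrable and H\"older continuous of order $\alpha_i$ on all of $X_i$. By \eqref{gauss} and \eqref{markov}, $\|g-e^{-vL_i}g\|_\infty=O(v^{\alpha_i/2})$, so $\langle g-e^{-vL_i}g,g\rangle=o(v)$ as $v\to0$. By the spectral theorem $L_ig=0$, that is, $g=p_{i,u+v}(x,\cdot)$ for all $v>0$. Letting $v\to\infty$ in \eqref{holder} shows that $g$ is constant. Thus the injective operator $e^{-uL_i}$ has rank one. So $X_i$ is a single point, and the value of $\alpha_i$ is immaterial.
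\end{remark}

\section{Distributions associated to the operators}\label{sec:distr}

Fix $x_0\in X$. The space $\cS$ of test functions consists of all $\phi\in\bigcap_\nu D(L^\nu)$ for which the norms
\[
\cP_m(\phi)=\max_{\nu_1,\nu_2\le m}\,\sup_{x\in X}W(x,x_0)^m|L^\nu\phi(x)|,\qquad m\in\N_0,
\]
are finite. Here $L^\nu\phi$ is continuous, being of the form $x\mapsto\langle g,b_x\rangle$ with $g\in L^2(X)$. The dual of $\cS$ is denoted by $\cS'$. These are the spaces of \cite{GKP}, since $W\le(1+\rho_1)(1+\rho_2)\le W^2$. They are unchanged by rescaling.

Let $\cE$ be the set of real even functions in $\cS(\R^2)$, and put $\cN_n(F)=\|F\|_{n,n}$. For $F\in\cE$ let $F_\nu(\lambda)=\lambda_1^{2\nu_1}\lambda_2^{2\nu_2}F(\lambda)$. By \eqref{comp1}, $L^\nu K_F(x,\cdot)=K_{F_\nu}(x,\cdot)$. Given $m$, \eqref{size} and \eqref{volume} therefore provide an $n$ such that
\[
|L^\nu K_F(x,\cdot)|\le c\,\cN_n(F)V(x)^{-1}W(x,\cdot)^{-m},\qquad \nu_1,\nu_2\le m.
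\]
With \eqref{triangle} and \eqref{volume} this gives
\begin{equation}\label{test}
\cP_m(K_F(x,\cdot))\le c\,\cN_n(F)W(x,x_0)^{m+d}.
\end{equation}
In the same way, \eqref{lip} and symmetry show that $x\mapsto K_F(x,\cdot)$ is continuous from $X$ to $\cS$. So for $f\in\cS'$ and $F\in\cE$ we may define a continuous function by
\[
F(\sL)f(x)=f(K_F(x,\cdot)).
\]
Part $(b)$ of the next lemma shows that this agrees with the definition by duality used in \cite{GKP}.

\begin{lemma}\label{lem:distr}
Let $f\in\cS'$.

$(a)$ There are $n\in\N$ and $c_f>0$ such that
\begin{equation}\label{growth}
|F(\sL)f(x)|\le c_f\,\cN_n(F)W(x,x_0)^n,\qquad F\in\cE,\ x\in X.
\end{equation}

$(b)$ If $F\in\cE$ and $\phi\in\cS$, then $F(\sL)\phi\in\cS$ and
\[
\int_X\phi\cdot F(\sL)f\,d\mu=f(F(\sL)\phi).
\]
In particular, for $F,G\in\cE$,
\begin{equation}\label{compf}
(GF)(\sL)f(y)=\int_XK_G(y,z)\,F(\sL)f(z)\,d\mu(z),\qquad y\in X.
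\end{equation}
\end{lemma}

\begin{proof}
For all large $m$ we have $|f(\phi)|\le c\cP_m(\phi)$ on $\cS$. Thus $(a)$ follows from \eqref{test}.

For such an $m$, the map $J\phi=(W(\cdot,x_0)^mL^\nu\phi)_{\nu_1,\nu_2\le m}$ embeds $(\cS,\cP_m)$ isometrically in a finite power of the Banach space $C_b(X)$. By the Hahn--Banach theorem, $f=\Lambda\circ J$ for a bounded functional $\Lambda$ on that space. The function $z\mapsto\phi(z)JK_F(z,\cdot)$ is continuous, and its norm is integrable by \eqref{test} and Lemma~\ref{lem:int}. Hence it is Bochner integrable. Evaluation at points shows that its integral is $J(F(\sL)\phi)$. As $m$ is arbitrarily large, $F(\sL)\phi\in\cS$, and applying $\Lambda$ gives the first identity. For \eqref{compf} take $\phi=K_G(y,\cdot)$ and use \eqref{comp1}.
\end{proof}

\section{Product Hardy spaces}\label{sec:Hardy}

\subsection{Maximal operators and the main result}

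\begin{definition}
A function $\varphi\in\cE$ is \emph{admissible} if $\varphi(\zero)\ne0$. For such $\varphi$, and for $f\in\cS'$, $\ba,\bg>\zero$ and $N\in\N$, let
\begin{align*}
M(f;\varphi)(x)&=\sup_{\bt>\zero}|\varphi(\bt\sL)f(x)|,\\
M^*_\ba(f;\varphi)(x)&=\sup_{\bt>\zero}\ \sup_{y:\ \rho_i(x_i,y_i)\le a_it_i,\ i=1,2}|\varphi(\bt\sL)f(y)|,\\
M^{**}_\bg(f;\varphi)(x)&=\sup_{\bt>\zero}\ \sup_{y\in X}D_{\bt,\bg}(x,y)|\varphi(\bt\sL)f(y)|,\\
\sM_N(f)(x)&=\sup\{M^*_\one(f;\psi)(x):\ \psi\text{ admissible},\ \cN_N(\psi)\le1\}.
\end{align*}
The space $H^p$ consists of all $f\in\cS'$ for which
\[
\|f\|_{H^p}:=\|M(f;\Phi_0)\|_p<\infty,\qquad\text{where }\Phi_0(\lambda)=e^{-|\lambda|^2}.
\]
\end{definition}

By \eqref{growth}, $\varphi(\bt\sL)f(y)$ is continuous in $\bt$, so the inequalities defining $M^*_\ba$ may be taken strict. All four maximal functions are therefore lower semicontinuous, hence measurable.

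\begin{theorem}\label{thm:Hp}
Let $0<p\le\infty$, $N>d/(p\wedge1)$, $\bg>\bd/(p\wedge1)$ and $\ba>\zero$, and let $\varphi$ be admissible. Then for all $f\in\cS'$,
\[
\|f\|_{H^p}\sim\|\sM_N(f)\|_p\sim\|M(f;\varphi)\|_p\sim\|M^*_\ba(f;\varphi)\|_p\sim\|M^{**}_\bg(f;\varphi)\|_p,
\]
with constants independent of $f$.
\end{theorem}

The theorem follows from one pointwise inequality. To state it, put
\[
\omega_{N,\bt}(x,y)=\Big(\frac{V(y,\bt)}{V(x,\bt)}\Big)^{1/2}W_\bt(x,y)^{-N}.
\]
Then $\omega_{N,\bt}(x,x)=1$, and by \eqref{triangle} and \eqref{volume},
\begin{equation}\label{omega}
\omega_{N,\bt}(x,y)\,\omega_{N,\bt}(y,z)\le\omega_{N,\bt}(x,z),\qquad\omega_{N,\bt}\le cW_\bt^{-N+d/2}.
\end{equation}

\begin{proposition}\label{prop:mean}
Let $\varphi$ be admissible, let $0<\theta\le1$, and let $N>d/\theta$ be an integer. For $f\in\cS'$ put
\[
I_N(x,\bt)=\int_X\big[\omega_{N,\bt}(x,z)\,M(f;\varphi)(z)\big]^\theta\,\frac{d\mu(z)}{V(z,\bt)}.
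\]
Then for all $\psi\in\cE$, $x\in X$ and $\bt>\zero$,
\begin{equation}\label{mean}
|\psi(\bt\sL)f(x)|^\theta\le c\,\cN_N(\psi)^\theta I_N(x,\bt),
\end{equation}
where $c$ does not depend on $f$, $\psi$, $x$ or $\bt$.
\end{proposition}

\begin{proof}
We may assume that $I_N(x,\bt)<\infty$. For $k\in\N_0$ let $\varphi_k(\lambda)=\varphi(2^{-k}\lambda)$. Then $\cN_N(\varphi_k)\le2^{kN}\cN_N(\varphi)$. Put
\[
U_N(x,\bt)=\sup_{k\ge0}\,\sup_{z\in X}2^{-kN}\omega_{N,\bt}(x,z)\,|\varphi_k(\bt\sL)f(z)|.
\]

\textbf{Step 1.} \emph{If $U_N(x,\bt)<\infty$, then \eqref{mean} holds at $(x,\bt)$.}

Rescaling does not change $M(f;\varphi)$, so we may take $\bt=\one$. Write $\omega$, $U$, $I$ for $\omega_{N,\one}$, $U_N(x,\one)$, $I_N(x,\one)$, and fix $r$ with $d<r<N\theta$.

Choose $\eta\in\cE$ equal to $1$ near $\zero$ and supported in a closed disc about $\zero$ on which $\varphi\ne0$. Let $\eta_0=\eta$ and $\eta_k(\lambda)=\eta(2^{-k}\lambda)-\eta(2^{1-k}\lambda)$ for $k\ge1$. Set $\psi_k=\psi\eta_k/\varphi_k\in\cE$. Then
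\begin{equation}\label{split}
\psi=\sum_{k\ge0}\psi_k\varphi_k\quad\text{in }\cS(\R^2),\qquad\|\psi_k\|_{N,r}\le c2^{-k(N-r)}\cN_N(\psi).
\end{equation}
Indeed, the partial sums of the series are $\psi\,\eta(2^{-k}\cdot)$. For $k\ge1$ the function $\eta_k/\varphi_k$ is the dilate by $2^k$ of one fixed smooth function supported in an annulus. So its derivatives are bounded uniformly in $k$, and $|\lambda|\sim2^k$ on its support.

By \eqref{size} and \eqref{split},
\[
|K_{\psi_k}(y,z)|\le c2^{-k(N-r)}\cN_N(\psi)\,\frac{\omega(y,z)}{V(z)}.
\]
By \eqref{growth}, the series in \eqref{split} may be applied to $f$ term by term at each point. Using \eqref{compf} and \eqref{omega}, we get for every $y\in X$
\[
\omega(x,y)|\psi(\sL)f(y)|\le c\,\cN_N(\psi)\sum_{k\ge0}2^{kr}\int_X2^{-kN}\omega(x,z)|\varphi_k(\sL)f(z)|\,\frac{d\mu(z)}{V(z)}.
\]
The quantity $2^{-kN}\omega(x,z)|\varphi_k(\sL)f(z)|$ is at most $U$, and also at most $2^{-kN}\omega(x,z)M(f;\varphi)(z)$. Take the first bound to the power $1-\theta$ and the second to the power $\theta$. Since $r<N\theta$, the sum over $k$ converges, and
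\begin{equation}\label{key}
\omega(x,y)|\psi(\sL)f(y)|\le c\,\cN_N(\psi)\,U^{1-\theta}I.
\end{equation}
Apply \eqref{key} to $\psi=2^{-kN}\varphi_k$ and take the supremum over $k$ and $y$. This gives $U\le cU^{1-\theta}I$, and hence $U^\theta\le cI$ because $U$ is finite. Now \eqref{key} with $y=x$ is \eqref{mean}.

\textbf{Step 2.} \emph{$U_N(x,\bt)$ is finite.}

In this step the constants $c'$ may depend on $f$; they do not enter \eqref{mean}. Take $n$ from \eqref{growth} and an integer $N'\ge N\vee(n+d/2)$. For each fixed scale $\mathbf s>\zero$, \eqref{growth} bounds $|\varphi_k(\mathbf s\sL)f(z)|$ by a multiple of $2^{kn}W(z,x_0)^n$. By \eqref{omega} it follows that $U_{N'}$ is finite at every point and every scale.

So Step 1 applies with $N'$ in place of $N$ and $\psi=\varphi$, at the point $z$ and the scale $2^{-k}\bt$. It yields
\[
|\varphi_k(\bt\sL)f(z)|^\theta\le c'I_{N'}(z,2^{-k}\bt)\le c'2^{kd}I_N(z,\bt).
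\]
For the second inequality we used $W_{2^{-k}\bt}^{-N'}\le W_\bt^{-N}$ and \eqref{volume}, noting that the exponents of the volumes in the integrand, $-\theta/2$ and $\theta/2-1$, are negative and add up to $-1$. By \eqref{omega},
\[
\omega_{N,\bt}(x,z)^\theta I_N(z,\bt)\le I_N(x,\bt).
\]
Since $d<N\theta$, we conclude that $U_N(x,\bt)^\theta\le c'I_N(x,\bt)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hp}]
Choose $0<\theta\le1$ such that $\theta<p$, $N\theta>d$ and $\theta\bg>\bd$. Let $\varphi$ and $\psi$ be any two admissible functions, and write $g=M(f;\varphi)$.

If $\rho_i(x_i,y_i)\le t_i$ for $i=1,2$, then $\omega_{N,\bt}(x,y)\sim1$. So by \eqref{omega} and Lemma~\ref{lem:int},
\[
I_N(y,\bt)\le cI_N(x,\bt)\le c\int_X\frac{W_\bt(x,z)^{-N\theta}g(z)^\theta}{V(x,\bt)\wedge V(z,\bt)}\,d\mu(z)\le c\,\cM_\theta g(x)^\theta.
\]
Proposition~\ref{prop:mean} now gives $\sM_N(f)\le c\,\cM_\theta g$.

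Next take an integer $N_1\ge|\bg|+d/2$. Then $N_1>d/\theta$, and $\omega_{N_1,\bt}\le cD_{\bt,\bg}$ by \eqref{omega}. By \eqref{triangle} and Lemma~\ref{lem:int}, for all $x,y\in X$,
\[
D_{\bt,\bg}(x,y)^\theta I_{N_1}(y,\bt)\le c\int_X\frac{D_{\bt,\theta\bg}(x,z)\,g(z)^\theta}{V(z,\bt)}\,d\mu(z)\le c\,\cM_\theta g(x)^\theta.
\]
Proposition~\ref{prop:mean} gives $M^{**}_\bg(f;\psi)\le c\,\cN_{N_1}(\psi)\cM_\theta g$. By \eqref{HL}, therefore,
\[
\|\sM_N(f)\|_p+\|M^{**}_\bg(f;\psi)\|_p\le c\|M(f;\varphi)\|_p.
\]
On the other hand, the definitions show that
\[
M(f;\psi)\le M^*_\ba(f;\psi)\le cM^{**}_\bg(f;\psi),\qquad M(f;\psi)\le\cN_N(\psi)\,\sM_N(f).
\]
These inequalities hold for every pair of admissible functions. Applying them to the pairs $(\varphi,\Phi_0)$ and $(\Phi_0,\varphi)$ gives all the stated equivalences.
\end{proof}

\end{document}
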